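\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tl}{\mathcal{T}_\lambda}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{The Kolmogorov--Riesz criterion in quasi-Banach function spaces without convexity, with applications to Besov-type spaces}
\author{Claude}
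\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what remains of the Kolmogorov--Riesz compactness criterion in quasi-Banach function spaces when neither lattice convexity nor absolute continuity of the quasi-norm is assumed. The criterion holds in every rearrangement-invariant space. It fails in translation-invariant spaces, and our main result gives the exact condition on the moduli of continuity which restores it in all translation-invariant $\lambda$-normed spaces, $0<\lambda<1$. Without translation invariance even a Lipschitz modulus is insufficient. As an application we characterize the abstract Besov spaces which embed compactly over every translation-invariant $\lambda$-normed space, and we compute the critical exponents for logarithmic smoothness.
\end{abstract}

\section{Introduction}

By the classical theorem of Kolmogorov and Riesz, a subset $K$ of $L=L_p(\Rn)$, $1\le p<\infty$, is precompact if and only if
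\begin{enumerate}
\item[(i)] $K$ is bounded in $L$;
\item[(ii)] $\lim_{R\to\infty}\sup_{f\in K}\|f\chi_{\{|x|>R\}}\|_L=0$;
\item[(iii)] $\lim_{t\to0+}\sup_{f\in K}\omega_L(f,t)=0$.
\end{enumerate}
Here $\omega_L(f,t):=\sup_{|h|\le t}\|\Delta_hf\|_L$ and $\Delta_hf:=f(\cdot+h)-f$. Condition (i) is in fact superfluous (cf. \cite{Su57,HHM19}).

Caetano, Gogatishvili and Opic \cite[Thm.~4.9]{CGO16} proved that (i)--(iii) are sufficient in a quasi-Banach function space (q-BFS) $L$ under two assumptions: $L$ is a power q-BFS, which is a convexity condition, and the elements of $K$ have absolutely continuous quasi-norm (see Section~\ref{sec:2} for definitions). From this they derived compact embeddings of abstract Besov spaces \cite[Thm.~5.3]{CGO16}. Guo and Zhao \cite{GZ20} relaxed the axioms so as to admit arbitrary weights, and Kakaroumpas and Lappas \cite{KL26} gave a version with averages in place of translations. Both papers retain the two assumptions. Brudnyi \cite[Conj.~2.5, 2.11]{Br15} conjectured that convexity is not needed in translation-invariant lattices with absolutely continuous quasi-norm. Huang and Xu \cite{HX26} have recently disproved this by means of a $1/2$-normed lattice on $\R$. Their lattice lacks the Fatou property, and so it is not a q-BFS.

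This leaves two questions: does the criterion hold in every q-BFS, and, if not, what should replace (iii)? The answers depend on the symmetry of the space. If $L$ is rearrangement-invariant, then (ii) and (iii) imply precompactness with no further hypothesis, and the same is true in any power q-BFS (see Theorem~\ref{thm:ri}).

Our main result concerns translation-invariant spaces. Each of them has an equivalent $\lambda$-norm for some $\lambda\in(0,1)$. Put $\ell(t):=1+|\log t|$, $\ell\ell(t):=1+\log\ell(t)$ and
\begin{equation}\label{eq:I}
I_\delta(\omega):=\int_0^\delta\left(\omega(t)^\lambda\Big(\frac{\ell(t)}{\ell\ell(t)}\Big)^{1-\lambda}\right)^{\frac1{2-\lambda}}\frac{dt}{t\,\ell(t)},\qquad 0<\delta<1.
\end{equation}
We prove in Theorem~\ref{thm:suff} that $K$ is precompact if it satisfies (ii) and
\begin{enumerate}
\item[(iii$_\lambda$)] $\lim_{\delta\to0+}\sup_{f\in K}I_\delta(\omega_L(f,\cdot))=0$.
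\end{enumerate}
This condition is exact for the class of translation-invariant $\lambda$-normed spaces: \emph{every} family of majorants $\omega(t)\ge t$ which violates it admits a counterexample in such a q-BFS, even in one with absolutely continuous quasi-norm (see Theorem~\ref{thm:main}). For instance, the uniform estimate
\[
\omega_L(f,t)\le\ell(t)^{1-1/\lambda}\,\ell\ell(t)^{-\alpha}
\]
can replace (iii) in all these spaces if and only if $\alpha>1/\lambda$. In particular, the first question has a negative answer. If translation invariance is dropped, then not even $\omega_L(f,t)\le t$ is sufficient (see Example~\ref{ex}).

The corresponding results for abstract Besov spaces are Theorems~\ref{thm:besov1} and \ref{thm:besov2}. We close by working them out for spaces of logarithmic smoothness (see Theorem~\ref{thm:log}).

\section{Notation and Preliminaries}\label{sec:2}

We write $A\lesssim B$ if $A\le cB$ with a constant $c$ independent of the relevant variables, and $A\approx B$ if $A\lesssim B\lesssim A$. The Lebesgue measure of $E$ is $|E|$, the cardinality of $P$ is $\#P$, and $B(0,\delta)$ is the closed ball of radius $\delta$ about the origin. By $C_0(\Rn)$ we mean the continuous functions with compact support.

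\begin{defn}[\cite{CGO16}]
Let $\rho$ assign a value in $[0,\infty]$ to each non-negative measurable function on $\Rn$ (or on $(0,1)$). Consider the properties
\begin{enumerate}
\item[(P1)] $\rho(f)=0$ iff $f=0$ a.e.; $\rho(af)=a\rho(f)$ for $a\ge0$; $\rho(f+g)\lesssim\rho(f)+\rho(g)$;
\item[(P2)] $\rho(g)\le\rho(f)$ if $g\le f$ a.e.;
\item[(P3)] $\rho(f_k)\uparrow\rho(f)$ if $f_k\uparrow f$ a.e. (the Fatou property);
\item[(P4)] $\rho(\chi_E)<\infty$ if $|E|<\infty$.
\end{enumerate}
The space $L$ of all $f$ with $\|f\|_L:=\rho(|f|)<\infty$ is a \emph{quasi-Banach function lattice} (q-BFL) if (P1)--(P3) hold, and a \emph{q-BFS} if (P4) holds as well.
\end{defn}

Throughout, $L$ is a q-BFS over $\Rn$. We write $L=L_a$, and say that the quasi-norm is \emph{absolutely continuous}, if $\|f\chi_{E_k}\|_L\to0$ whenever $f\in L$ and $\chi_{E_k}\to0$ a.e. The space is \emph{rearrangement-invariant} (r.i.) if equimeasurable functions have equal quasi-norms, and \emph{translation-invariant} if $\|f(\cdot+h)\|_L=\|f\|_L$ for all $f$ and $h$. It is a \emph{power q-BFS} if, for some $b\in(0,1]$, the functional $\||f|^{1/b}\|_L^b$ is equivalent to the norm of a Banach function space $L^b$ in the sense of \cite{BS88}.

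Every q-BFS is complete, and convergence in it implies convergence in measure on sets of finite measure \cite[Lem.~3.3, 3.6]{CGO16}. By the Aoki--Rolewicz theorem and (P3), there is $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:lambda}
\Big\|\sum_{k=1}^\infty|f_k|\Big\|_L^\lambda\lesssim\sum_{k=1}^\infty\|f_k\|_L^\lambda\quad\text{for all }f_k\in L.
\end{equation}

\begin{defn}
Given $\lambda\in(0,1)$, we denote by $\Tl$ the class of all translation-invariant q-BFS over $\Rn$ which satisfy \eqref{eq:lambda}.
\end{defn}

Part (a) of the next lemma is a form of Fr\'echet's criterion for compactness in measure (cf. \cite{Br15,Kr12}). The telescoping which makes (i) unnecessary follows \cite{HHM19}.

\begin{lem}\label{lem:red}
Let $K\subset L$ satisfy {\rm(ii)} and {\rm(iii)}.

{\rm(a)} Every sequence in $K$ has a subsequence converging a.e. to a finite limit.

{\rm(b)} The set $K$ is precompact in $L$ provided that
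\begin{equation}\label{eq:red}
\|f_i\chi_Q\|_L\to0\quad\text{whenever $Q$ is a cube, $f_i\in K-K$ and $f_i\to0$ a.e.}
\end{equation}
\end{lem}

\begin{proof}
(a) Fix $R$ and $h\ne0$ such that $u\chi_{\{|x|>R\}}$ and $\Delta_hu$ lie in the unit ball of $L$ for all $u\in K$. This ball is bounded in measure on each cube. Given a cube $Q$, take $N$ so large that $|x+Nh|>R$ on $Q$. The identity $u(x)=u(x+Nh)-\sum_{l=0}^{N-1}\Delta_hu(x+lh)$ then gives
\begin{equation}\label{eq:bm}
\lim_{M\to\infty}\sup_{u\in K}|\{x\in Q:|u(x)|>M\}|=0.
\end{equation}
The map $\Theta(z):=z/(1+|z|)$ is a Lipschitz homeomorphism of $\mathbb C$ onto the open unit disc. By (iii), $\sup_{u\in K}\int_Q|\Delta_h(\Theta\circ u)|\to0$ as $h\to0$, for every cube $Q$. Applying the classical theorem in $L_1$ to the products of $\Theta\circ u$ with Lipschitz cut-off functions, and diagonalizing, we find a subsequence for which $\Theta\circ u_i$ converges a.e. By \eqref{eq:bm} the limit lies in the open disc a.e., and (a) follows.

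(b) If the subsequence from (a) were not Cauchy in $L$, some differences $f_i$ of its terms would satisfy $f_i\to0$ a.e. and $\inf_i\|f_i\|_L>0$. This contradicts (ii) and \eqref{eq:red}.
\end{proof}

\section{A compactness criterion in rearrangement-invariant spaces}\label{sec:3}

Without convexity one cannot average over translations. In an r.i. space it is enough to find one translation which is good for all level sets at once.

\begin{lem}\label{lem:dist}
Let $g\ge0$ be measurable and finite a.e., and let $\mu:=|\{g>0\}|\le|B(0,\delta)|/6$. Then there is $h\in B(0,\delta)$ such that
\begin{equation}\label{eq:dist}
|\{g>4s\}|\le4\,|\{|\Delta_hg|>s\}|\quad\text{for all }s>0.
\end{equation}
Consequently, $\|g\|_L\lesssim\omega_L(g,\delta)$ in every r.i. q-BFS $L$, with a constant depending only on $L$.
\end{lem}

\begin{proof}
We may assume that $\mu>0$. Put $E_j:=\{g>2^j\}$ and $\mu_j:=|E_j|$, $j\in\Z$, so that $\mu_j\to0$ as $j\to\infty$. From each non-empty set $\{j:2^{-i-1}\mu<\mu_j\le2^{-i}\mu\}$, $i\ge0$, select the largest element, and list these elements as $j_0<j_1<\cdots$. Then $\mu_{j_0-1}\le\mu$, and $\mu_{j_l-1}\le\mu_{j_{l-1}}\le2^{1-l}\mu$ for $l\ge1$. By Fubini's theorem,
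\[
\int_\Rn\sum_l\frac{|E_{j_l}\cap(E_{j_l-1}-h)|}{\mu_{j_l}}\,dh=\sum_l\mu_{j_l-1}\le3\mu.
\]
Hence the integrand is at most $1/2$ at some $h\in B(0,\delta)$. Since $|\Delta_hg|>2^{j-1}$ on $E_j\setminus(E_{j-1}-h)$, we get $|\{|\Delta_hg|>2^{j_l-1}\}|\ge\mu_{j_l}/2$ for all $l$. Given $s$ with $|\{g>4s\}|>0$, let $2^j\le4s<2^{j+1}$. There is $l$ with $j_l\ge j$ and $\mu_{j_l}\ge\mu_j/2\ge|\{g>4s\}|/2$. As $2^{j_l-1}>s$, this proves \eqref{eq:dist}.

Let $u$ be a simple function, $0\le u\le g/8$. Dividing each of its level sets into four parts of equal measure, write $u=u_1+\dots+u_4$. By \eqref{eq:dist}, $|\{u_l\ge s\}|\le|\{|\Delta_hg|>s\}|$ for all $s>0$, and so some function equimeasurable with $u_l$ lies below $|\Delta_hg|$. Thus $\|u\|_L\lesssim\|\Delta_hg\|_L$, and (P3) completes the proof.
\end{proof}

\begin{thm}\label{thm:ri}
{\rm(a)} Let $L$ be an r.i. q-BFS or a power q-BFS. If $K\subset L$ satisfies {\rm(ii)} and {\rm(iii)}, then $K$ is precompact in $L$.

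{\rm(b)} Let $L$ be an r.i. q-BFS. A set $K\subset L$ satisfies {\rm(ii)} and {\rm(iii)} if and only if it is precompact and contained in the closure of $C_0(\Rn)$.
\end{thm}

\begin{proof}
(a) We verify \eqref{eq:red}. Given $\eps>0$, choose $\delta>0$ and enlarge $Q$ so that $\omega_L(f_i,\delta)\le\eps$ and $\|f_i\chi_{\Rn\setminus Q}\|_L\le\eps$ for all $i$. Put $\eta:=\eps/\|\chi_Q\|_L$ and $g_i:=(|f_i|\chi_Q-\eta)_+$. It suffices to show that $\|g_i\|_L\lesssim\eps$ for large $i$. For such $i$,
\begin{equation}\label{eq:small}
|\{x\in Q+B(0,\delta):|f_i(x)|>\eta\}|\le|B(0,\delta)|/6.
\end{equation}
If $L$ is r.i., Lemma~\ref{lem:dist} gives $\|g_i\|_L\lesssim\omega_L(g_i,\delta)\le\omega_L(f_i\chi_Q,\delta)\lesssim\eps$. If $L$ is a power q-BFS, we deduce from \eqref{eq:small} that
\[
g_i(x)^b\le\frac2{|B(0,\delta)|}\int_{B(0,\delta)}|\Delta_hf_i(x)|^b\,dh.
\]
Integrating against functions from the unit ball of the associate space of $L^b$, we obtain $\|g_i\|_L\lesssim\omega_L(f_i,\delta)\le\eps$.

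(b) Finite subsets of $C_0(\Rn)$ satisfy (ii) and (iii), and by translation invariance so do precompact subsets of its closure. Conversely, let $K$ satisfy (ii) and (iii). In view of (a), we only have to approximate a given $u\in K$. Take a Lipschitz function $\varphi\in C_0(\Rn)$ with $0\le\varphi\le\varphi(0)=1$ and put $u_M:=\varphi(\cdot/M)\,u\min\{1,M/|u|\}$, $M\in\N$. Then $|u_M|\le|u|$ and $|\Delta_hu_M|\lesssim|\Delta_hu|+|h||u|$. By (a), $\{u_M\}$ is precompact. As $u_M\to u$ a.e., it follows that $u_M\to u$ in $L$.

If $\|\chi_E\|_L\to0$ as $|E|\to0$, then each $u_M$ lies in the closure of $C_0(\Rn)$ by Luzin's theorem. Otherwise $\|\cdot\|_\infty\lesssim\|\cdot\|_L$. Then $\|\Delta_hu_M\|_\infty\to0$ as $h\to0$, and $u_M$ coincides a.e. with an element of $C_0(\Rn)$.
\end{proof}

\begin{rem}
There are r.i. spaces which are not $b$-convex for any $b>0$ (cf. \cite{JS89}). A criterion of Kolmogorov--Riesz type for symmetric quasi-Banach spaces over the non-commutative torus is given in \cite{HNSZ25}. We have not compared its hypotheses with ours, and its commutative case may overlap with the r.i. part of Theorem~\ref{thm:ri}.
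\end{rem}

\section{A compactness criterion in translation-invariant spaces}\label{sec:4}

From now on $\lambda\in(0,1)$ is fixed. For $k\in\N$ and a non-decreasing function $\omega\ge0$ put
\[
\tau_k:=2^{-2^k},\qquad\gamma_k(\omega):=\big(\omega(\tau_k)^\lambda(2^k/k)^{1-\lambda}\big)^{1/(2-\lambda)}.
\]
Note that $\sum_{i>k}\tau_i\le\tau_k$. On $(\tau_{k+1},\tau_k)$ we have $\ell\approx2^k$ and $\ell\ell\approx k$, and the integral of $1/(t\ell(t))$ over this interval is $\approx1$. Therefore
\begin{equation}\label{eq:disc}
\sum_{k>j}\gamma_k(\omega)\lesssim I_{\tau_j}(\omega)\lesssim\sum_{k\ge j}\gamma_k(\omega).
\end{equation}

The first lemma uses covering by random translates, as in Stein's maximal principle \cite{St61}.

\begin{lem}\label{lem:weak}
If $L\in\Tl$ and $Q$ is a cube, then $\int_Q\min\{1,|f|\}\lesssim\|f\|_L^\lambda$ for all $f\in L$.
\end{lem}

\begin{proof}
As convergence in $L$ implies convergence in measure on $Q$, we have $\|\chi_F\|_L\gtrsim1$ for all $F\subset Q$ with $|F|\ge|Q|/2$. Let $E\subset Q$ and $p:=|E|/|Q-Q|>0$. If $h$ is uniformly distributed in $Q-Q$, then each point of $Q$ lies in $E+h$ with probability $p$. Hence some $\lceil1/p\rceil$ translates of $E$ cover at least half of $Q$, and \eqref{eq:lambda} yields $|E|\lesssim\|\chi_E\|_L^\lambda$. Thus $|\{x\in Q:|f(x)|>s\}|\lesssim s^{-\lambda}\|f\|_L^\lambda$, and it remains to integrate over $s\in(0,1)$.
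\end{proof}

Our substitute for averaging is a tree of translations, most of whose branches avoid a given small set from \emph{every} starting point. It is obtained by a chaining argument along doubly exponential scales (cf. \cite{Ta05}).

\begin{lem}\label{lem:tree}
Given a cube $Q$ and $\sigma>0$, there are $j_*\ge3$ and $c_0\in(0,1]$ with the following property. Let $j\ge j_*$. For $k\ge j$, let $A_k$ be a union of dyadic cubes of side $\tau_k$ and let $m_k\in\N$, where $m_j=1$ and $m_k$ divides $m_{k+1}$. Assume that
\begin{equation}\label{eq:treehyp}
\sum_{k\ge j}2^{\sigma k}|A_k|\le\tau_j^n,\qquad\sum_{k>j}\frac{2^k}{k\,m_k}\le c_0.
\end{equation}
Consider the rooted tree with generations $V_k$, $k\ge j$, in which $\#V_k=m_k$ and each vertex of $V_k$ has $m_{k+1}/m_k$ children. Denote by $v'$ the parent of $v$. Then there are points $z_v\in\Rn$, with $z_v=0$ at the root, such that $|z_v-z_{v'}|\le\tau_{k-1}$ for $v\in V_k$, $k>j$, and
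\begin{equation}\label{eq:tree}
\#\{v\in V_N:x+z_v\in A_j\cup\dots\cup A_N\}\le m_N/4\quad\text{for all }x\in Q,\ N>j.
\end{equation}
\end{lem}

\begin{proof}
The constants below depend only on $n$ and $Q$. Fix a Lipschitz probability density $J$ supported in $B(0,1)$, and let $\xi_k$, $k\ge j$, be independent random vectors with densities $\tau_k^{-n}J(\cdot/\tau_k)$. Let $\tilde A_k$ be the closed $4\tau_k$-neighbourhood of $A_k$. Put
\[
W:=\sum_{k\ge j}2^{\sigma k}\chi_{\tilde A_k},\qquad\Phi_k(y):=1+\E\,W\Big(y+\sum_{i\ge k}\xi_i\Big),\quad k\ge j.
\]
Then $\int W\le9^n\tau_j^n$. Integrating first with respect to $\xi_k$, we see that $\Phi_j\lesssim1$ and that $\Phi_k$, hence also $\log\Phi_k$, has Lipschitz constant $\lesssim\tau_k^{-n-1}$. Moreover, $\Phi_{k-1}(y)=\E\,\Phi_k(y+\xi_{k-1})$.

We choose the points generation by generation, so that the functions
\[
U_k(x):=\frac1{m_k}\sum_{v\in V_k}\log\Phi_k(x+z_v)
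\]
satisfy
\begin{equation}\label{eq:incr}
U_k(x)-U_{k-1}(x)\le c\,(2^k/m_k+\tau_k),\qquad x\in Q,\ k>j.
\end{equation}
Suppose that generation $k-1$ is fixed, and let $z_v-z_{v'}$, $v\in V_k$, be independent copies of $\xi_{k-1}$. For each $x$,
\[
\E\exp\big(m_k(U_k(x)-U_{k-1}(x))\big)=\prod_{v\in V_k}\E\,\frac{\Phi_k(x+z_v)}{\Phi_{k-1}(x+z_{v'})}=1.
\]
Take a $\tau_k^{n+2}$-net $\mathcal N$ of $Q$ with $\log\#\mathcal N\lesssim2^k$. For some realization, the sum of these exponentials over $x\in\mathcal N$ is at most $\#\mathcal N$. Then $U_k-U_{k-1}\le(\log\#\mathcal N)/m_k$ on $\mathcal N$, and the Lipschitz bounds give \eqref{eq:incr}.

Fix $x\in Q$ and $N>j$. Put $\pi_k:=\frac1k-\frac1{k+1}$ for $j\le k<N$ and $\pi_N:=\frac1N$. Summation by parts, \eqref{eq:incr} and \eqref{eq:treehyp} imply that
\begin{equation}\label{eq:abel}
\sum_{k=j}^N\pi_kU_k(x)=\frac{U_j(x)}j+\sum_{k=j+1}^N\frac{U_k(x)-U_{k-1}(x)}k\lesssim\frac1j+c_0.
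\end{equation}
If $v_k\in V_k$ denotes the ancestor of $v\in V_N$ (with $v_N=v$), the left-hand side is the mean over $v\in V_N$ of the non-negative numbers $\sum_k\pi_k\log\Phi_k(x+z_{v_k})$. Suppose that $x+z_v\in A_l$, where $j\le l\le N$. For $l\le k\le N$, both $|z_v-z_{v_k}|$ and $|\sum_{i\ge k}\xi_i|$ are at most $2\tau_l$, and so $\Phi_k(x+z_{v_k})\ge2^{\sigma l}$. Since $\sum_{k=l}^N\pi_k=1/l$, the number corresponding to $v$ is at least $\sigma\log2$. Thus \eqref{eq:tree} follows from \eqref{eq:abel} if $j_*$ is large and $c_0$ is small.
\end{proof}

\begin{thm}\label{thm:suff}
Let $L\in\Tl$. If $K\subset L$ satisfies {\rm(ii)} and {\rm(iii$_\lambda$)}, then $K$ is precompact in $L$.
\end{thm}

\begin{proof}
By \eqref{eq:disc}, condition (iii$_\lambda$) implies (iii). It also passes to $K-K$. We verify \eqref{eq:red} for $Q=[-R,R]^n$, $R\in\N$. Put $Q':=[-R-1,R+1)^n$ and $\sigma:=(1-\lambda)/2$, and take $j_*,c_0$ from Lemma~\ref{lem:tree}. Given $\eps\in(0,1)$, fix $j\ge j_*$ such that
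\begin{equation}\label{eq:tail}
\sum_{k\ge j}\gamma_k(\omega_L(f_i,\cdot))\le\eps\quad\text{for all }i.
\end{equation}
We write $f=f_i$ and $\gamma_k=\gamma_k(\omega_L(f,\cdot))$. The hidden constants are independent of $i$, $j$ and $\eps$.

\emph{Step 1: the sets $A_k$.} Let $g:=\min\{1,|f|/\eps\}$, let $P_k$ be the operator of averaging over the dyadic cubes of side $\tau_k$, and let $e_k:=\int_{Q'}|g-P_kg|$. Translation invariance gives $\omega_L(f,\sqrt n\,t)\lesssim\omega_L(f,t)$. Hence, by Lemma~\ref{lem:weak} and \eqref{eq:tail},
\[
e_k\le\tau_k^{-n}\int_{[-\tau_k,\tau_k]^n}\int_{Q'}|\Delta_hg|\,dx\,dh\lesssim\eps^{-\lambda}\omega_L(f,\tau_k)^\lambda\le\eps^{-\lambda}(k/2^k)^{1-\lambda},\quad k\ge j.
\]
Define
\[
A_j:=\{x\in Q':P_jg>1/4\},\qquad A_k:=\{x\in Q':|P_kg-P_{k-1}g|>k^{-2}\},\quad k>j.
\]
Since $P_kg\to g$ a.e. and $\sum_{k>j}k^{-2}<1/2$, we have
\begin{equation}\label{eq:outside}
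|f|\le\eps\quad\text{a.e. on }Q'\setminus\textstyle\bigcup_{k\ge j}A_k.
\end{equation}
For $k>j$ we have $2^{\sigma k}|A_k|\le2^{\sigma k}k^2(e_k+e_{k-1})\lesssim\eps^{-\lambda}k^32^{-\sigma k}$. Also, for each fixed $k\ge j$, $|A_k|\lesssim k^2\int_{Q'}g\to0$ as $i\to\infty$. By dominated convergence, the first condition in \eqref{eq:treehyp} holds for all large $i$. Fix such an $i$.

\emph{Step 2: the numbers $m_k$.} For $k>j$ put
\[
\beta_k:=(2/3)^{k-j}+\eps^{-1}\sum_{l\ge j}(2/3)^{|k-1-l|}\gamma_l.
\]
Then $\sum_k\beta_k\le7$, $\beta_{k+1}\le\frac32\beta_k$ and $\gamma_{k-1}\le\eps\beta_k$. Hence the numbers $y_k:=7\cdot2^k/(c_0k\beta_k)$ are at least $1$ and non-decreasing. Let $m_j:=1$, and let $m_k$ be the power of $2$ in $[y_k,2y_k)$. The second condition in \eqref{eq:treehyp} holds, and
\begin{equation}\label{eq:cost}
\sum_{k>j}m_k^{1-\lambda}\omega_L(f,\tau_{k-1})^\lambda\lesssim\sum_{k>j}\gamma_{k-1}^{2-\lambda}\beta_k^{\lambda-1}\le\eps^{1-\lambda}\sum_{k>j}\gamma_{k-1}\le\eps^{2-\lambda}.
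\end{equation}

\emph{Step 3: a pointwise estimate.} With the points $z_v$ of Lemma~\ref{lem:tree}, put
\[
G(x):=\sum_{k>j}\frac1{m_k}\sum_{v\in V_k}|f(x+z_v)-f(x+z_{v'})|.
\]
By \eqref{eq:lambda}, translation invariance and \eqref{eq:cost}, $\|G\|_L^\lambda\lesssim\eps^{2-\lambda}$. Telescoping along the branches gives
\[
\frac1{m_N}\sum_{v\in V_N}|f(x+z_v)-f(x)|\le G(x),\qquad N>j.
\]
The set of those $x$ for which more than a quarter of the points $x+z_v$, $v\in V_N$, lie in $\bigcup_{k>N}A_k$ has measure at most $4\sum_{k>N}|A_k|$, which tends to $0$ as $N\to\infty$. Together with \eqref{eq:tree} and \eqref{eq:outside}, this shows that for a.e. $x\in Q$ there is $N$ such that $|f(x+z_v)|\le\eps$ for at least half of the vertices $v\in V_N$. Therefore $|f|\le\eps+2G$ a.e. on $Q$. We conclude that $\|f_i\chi_Q\|_L\lesssim\eps$ for all large $i$, which proves \eqref{eq:red}.
\end{proof}

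\section{Sharpness of the criterion}\label{sec:5}

Three ingredients of the construction below appear in Huang and Xu \cite{HX26}: random sparse subsets of a cyclic group, a quasi-norm defined through covering by differences, and a periodic function multiplied by a cut-off. Lattices with no convexity go back to Kalton \cite{Ka84}. To reach the exact condition we have to let many scales act together within one function, and the next lemma divides the work among them.

We shall use Stechkin's inequality: if $w_1\ge w_2\ge\dots\ge0$ and $\nu\in\N$, then
\begin{equation}\label{eq:stechkin}
\sum_{i>\nu}w_i\le w_\nu^{1-\lambda}\sum_iw_i^\lambda\le\Big(\nu^{\lambda-1}\sum_iw_i^\lambda\Big)^{1/\lambda}.
\end{equation}

\begin{lem}\label{lem:part}
Let $\PP_1,\dots,\PP_N$ be successively finer finite partitions of a set, and let a number $w(C)\ge0$ be attached to each cell $C$ of each $\PP_k$. Given $\nu_k\in\N$ and $\omega_k>0$, put
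\[
S:=\sum_k(\nu_k^{1-\lambda}\omega_k^\lambda)^{1/(2-\lambda)},\qquad T:=\sum_k\omega_k^\lambda\sum_{C\in\PP_k}w(C)^\lambda.
\]
Then the set can be partitioned into cells taken from $\PP_1,\dots,\PP_N$, each declared \emph{kept} or \emph{dropped}, in such a way that at most $\nu_k+1$ cells of $\PP_k$ are kept and
\[
\sum_{C\text{ dropped}}w(C)\le(T/S^{2-\lambda})^{1/\lambda}.
\]
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=1$ being \eqref{eq:stechkin}. Write $S=S'+S''$ and $T=T'+T''$, where $S',T'$ are the terms with $k=1$. If $T'=0$ or $T''=0$, drop all cells of $\PP_1$ or of $\PP_2$, respectively. Otherwise define $X,Z>0$ by
\[
(S')^{2-\lambda}=X^{1-\lambda}T',\qquad(S'')^{2-\lambda}=Z^{1-\lambda}T'',
\]
and put $\alpha:=X/(X+Z)$. For $C\in\PP_1$, let $p_C$ and $q_C$ be the contributions of the cells contained in $C$ to $T'$ and $T''$. The function $\sum s_Cq_C$ attains its maximum over the polytope $\{s\in[0,1]^{\PP_1}:\sum s_Cp_C=\alpha T'\}$ at a vertex $s$, and a vertex has at most one coordinate different from $0$ and $1$. Comparing with $s_C\equiv\alpha$, we get
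\[
\sum_{s_C=1}p_C\le\alpha T',\qquad\sum_{s_C=0}q_C\le(1-\alpha)T''.
\]
Keep the cell with $0<s_C<1$, if there is one. Among the cells with $s_C=1$, keep the $\nu_1$ heaviest (all, if there are fewer) and drop the rest. Apply the induction hypothesis, with $\PP_2,\dots,\PP_N$, to the union of the cells with $s_C=0$. The total dropped weight is at most
\[
(\alpha X^{\lambda-1})^{1/\lambda}+((1-\alpha)Z^{\lambda-1})^{1/\lambda}=(X+Z)^{(\lambda-1)/\lambda}.
\]
Finally, $S^{2-\lambda}\le(X+Z)^{1-\lambda}T$ by H\"older's inequality.
\end{proof}

Fix $d\in\N$ with $2^d(1-\lambda)\ge2$. For large $k$ put
\[
r_k:=\tau_{k-d},\qquad N_k:=1/r_k,\qquad\theta_k:=2^{-4k/\lambda},\qquad\nu_k:=\lfloor\lambda2^{k-d-6}/k\rfloor.
\]
Then $\nu_k\approx2^k/k$, and
\begin{equation}\label{eq:scales}
\tau_k^{1-\lambda}/r_k\le r_k\le2^{-k}.
\end{equation}

\begin{lem}\label{lem:random}
For all large $k$ there is a set $Z_k\subset\Z/N_k\Z$, $\#Z_k\le2\theta_kN_k$, with the following property. If $P\subset\Z/N_k\Z$, $\#P\le\nu_k+1$, and $w\ge0$ is a function on $\Z/N_k\Z$, then there is an integer $s\in[0,N_k^{1/2})$ such that
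\[
P+s\subset Z_k\qquad\text{and}\qquad\sum_{z\notin P,\ z+s\in Z_k}w(z)\le3\theta_k\sum_zw(z).
\]
\end{lem}

\begin{proof}
We omit the index $k$ and put $D:=N^{1/2}$, $m:=\nu+2$. For large $k$ we have $m\le2\nu$, whence $\theta^{2m}\ge N^{-1/4}$ and $m\le\log_2N$. Include each point in $Z$ independently with probability $\theta$. For $\#P\le m$, the number $X_P$ of integers $s\in[0,D)$ with $P+s\subset Z$ has mean $\theta^{\#P}D$. It depends on at most $mD$ of the independent choices, and each of them changes it by at most $m$. By the bounded differences inequality \cite{McD89}, the estimate
\begin{equation}\label{eq:XP}
\tfrac12\theta^{\#P}D\le X_P\le\tfrac32\theta^{\#P}D
\end{equation}
fails with probability at most $2\exp(-\theta^{2m}D/(2m^3))\le2\exp(-N^{1/4}/(2m^3))$. There are at most $(N+1)^m$ sets $P$, so for large $k$ some $Z$ satisfies \eqref{eq:XP} for all of them. Summing over singletons gives $\#Z\le\frac32\theta N$. If $\#P\le\nu+1$, choose $s$ uniformly among the $X_P$ admissible values. For $z\notin P$, the probability that $z+s\in Z$ is $X_{P\cup\{z\}}/X_P\le3\theta$, and the result follows by taking expectations.
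\end{proof}

\begin{prop}\label{prop:block}
There are $k_*\in\N$ and $c_*\in(0,1]$ with the following property. Let $k_0\ge k_*$, and let $\omega$ be non-decreasing on $(0,\infty)$, with $\omega(t)\ge t$, $\omega(1)=1$ and $\sum_{k\ge k_0}\gamma_k(\omega)\ge1$. Then there are a $1$-periodic Lipschitz function $F:\R\to[0,1]$ and $\eta>0$ such that:

{\rm(a)} $\int_0^1F^\lambda\lesssim2^{-k_0}$ and $\int_0^1|\Delta_hF|^\lambda\lesssim2^{-k_0}\omega(|h|)^\lambda$ for all $h\ne0$;

{\rm(b)} for every finite family of real numbers $a_e\ne b_e$ and $c_e\ge0$ satisfying
\[
\Gamma:=\sum_ec_e^\lambda\,\omega(|a_e-b_e|)^\lambda\le c_*,
\]
the set $E:=\{x\in[0,1):F(x)=1,\ \sum_ec_e|F(x+a_e)-F(x+b_e)|\le\frac12\}$ has measure at least $\eta$.

The numbers $k_*,c_*$ and the hidden constants depend only on $\lambda$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of scales.} Put $\omega_k:=\omega(\tau_k)\le1$. If $\omega_k<2^{-2k/\lambda}$, then $\gamma_k(\omega)\le2^{-k/2}$. Hence, for $k_*$ large, there is a finite set of indices $k\ge k_0$ with $\omega_k\ge2^{-2k/\lambda}$ over which $\sum\gamma_k(\omega)\ge1/2$. Pass to the residue class modulo $d+2$ with the largest sum. Then, for each $l$, retain only the largest index $k$ with $2^{-l-1}<\omega_k\le2^{-l}$. As $2^k/k$ grows geometrically, only a constant factor is lost. The resulting set $\Lambda$ has gaps of at least $d+2$ and satisfies
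\begin{equation}\label{eq:Lambda}
S:=\sum_{k\in\Lambda}(\nu_k^{1-\lambda}\omega_k^\lambda)^{\frac1{2-\lambda}}\gtrsim1,\qquad\sum_{k\in\Lambda,\ \omega_k\le u}\omega_k^\lambda\lesssim u^\lambda\ \ (u>0),\qquad\theta_k\le2^{-k}\omega_k\ \ (k\in\Lambda).
\end{equation}
In the rest of the proof $k$ runs over $\Lambda$.

\emph{Step 2: the function $F$.} We work on $\R/\Z$. Let $\PP_k$ be its partition into the cells $[zr_k,(z+1)r_k)$, and let $A_k$ be the union of the cells with $z\in Z_k$. Put
\[
F_k:=\min\{1,(2-\dist(\cdot,A_k)/\tau_k)_+\},\qquad F:=\max_kF_k.
\]
The support of $F_k$ has measure $\lesssim\theta_k\le2^{-k}\omega_k^\lambda$. This gives the first estimate in (a), and also $\int|\Delta_hF_k|^\lambda\lesssim2^{-k}\omega(|h|)^\lambda$ for $|h|\ge\tau_k$. If $|h|<\tau_k$, then $|\Delta_hF_k|\le|h|/\tau_k$, and $\Delta_hF_k$ vanishes outside the $3\tau_k$-neighbourhood of $r_k\Z$. By \eqref{eq:scales},
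\[
\int|\Delta_hF_k|^\lambda\le6|h|^\lambda\tau_k^{1-\lambda}/r_k\lesssim2^{-k}\omega(|h|)^\lambda.
\]
Since $|\Delta_hF|\le\max_k|\Delta_hF_k|$, (a) follows.

\emph{Step 3: choice of a base point.} Take a family as in (b) and put $h_e:=|a_e-b_e|$. Given $x\in\R/\Z$, call $x+a_e$ and $x+b_e$ the \emph{ends} of $e$. We say that $e$ is \emph{$k$-split} if its ends lie in different cells of $\PP_k$, and \emph{$k$-marginal} if one of them is within $3\tau_k$ of $r_k\Z$. These events occur on sets of points $x$ of measure at most $\min\{1,h_e/r_k\}$ and $12\tau_k/r_k$, respectively. Put
\[
T_1(x):=\sum_k\omega_k^\lambda\sum_{e\ k\text{-split}}c_e^\lambda,\qquad M(x):=\sum_k\ \sum_{e\ k\text{-marginal}}c_eh_e/\tau_k.
\]
If $\tau_k\le h_e$, then $\omega_k\le\omega(h_e)$. If $\tau_k>h_e$, then $h_e/r_k\le2^{-k}h_e^\lambda$ by \eqref{eq:scales}. Thus \eqref{eq:Lambda} gives $\int T_1\lesssim\Gamma$. Also, $\int M^\lambda\le12\sum_ec_e^\lambda h_e^\lambda\sum_k\tau_k^{1-\lambda}/r_k\lesssim\Gamma$. Hence
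\begin{equation}\label{eq:goodx}
T_1(x)+M(x)^\lambda\lesssim\Gamma
\end{equation}
on a set $E_0$ of measure at least $1/2$. We shall show that for each $x\in E_0$ there are integers $s_k\in[0,N_k^{1/2})$ with $x+\sum_ks_kr_k\in E$. Then $E_0$ is covered by $\prod_kN_k^{1/2}$ translates of $E$, and (b) holds with $\eta:=\frac12\prod_kN_k^{-1/2}$.

\emph{Step 4: choice of the shift.} Fix $x\in E_0$. For $C\in\PP_k$, let $w(C)$ be $\chi_C(x)$ plus the sum of $c_e$ over all $e$ with exactly one end in $C$. Apply Lemma~\ref{lem:part}. Here $T\le\sum_k\omega_k^\lambda+2T_1(x)\lesssim1$. Since $\omega_k^\lambda\le\nu_k^{\lambda-1}S^{2-\lambda}$, we obtain from \eqref{eq:Lambda} and \eqref{eq:goodx} that
\begin{equation}\label{eq:dropped}
\sum_{C\text{ dropped}}w(C)\lesssim\Big(\sum_k\nu_k^{\lambda-1}+\Gamma\Big)^{1/\lambda}.
\end{equation}
Now choose the $s_k$ in increasing order of $k$, and put $y_k:=\sum_{l\in\Lambda,\,l\le k}s_lr_l\in r_k\Z$. Call a cell $C\in\PP_k$ \emph{stray} if it is not kept and $C+y_k\subset A_k$. By Lemma~\ref{lem:random}, applied to the kept cells and the weights translated by the preceding shifts, we can choose $s_k$ so that $C+y_k\subset A_k$ for all kept $C\in\PP_k$ and
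\begin{equation}\label{eq:stray}
\sum_{C\in\PP_k\text{ stray}}w(C)\le3\theta_k\sum_{C\in\PP_k}w(C)\le3\theta_kT^{1/\lambda}/\omega_k\lesssim2^{-k}.
\end{equation}
Let $y:=\sum_ks_kr_k$. As $s_lr_l<\tau_{l-d-1}$ and the gaps in $\Lambda$ are at least $d+2$, we have $0\le y-y_k\le\sum_{i>k}\tau_i\le\tau_k$. Consequently, for $p\in C\in\PP_k$,
\begin{equation}\label{eq:values}
F_k(p+y)=\begin{cases}1&\text{if $C$ is kept or stray,}\\0&\text{if $C$ is neither and $\dist(p,r_k\Z)>3\tau_k$.}\end{cases}
\end{equation}

\emph{Step 5: conclusion.} Let $e$ have ends $p,q$. There are three cases. If both ends lie in kept cells, then $F(p+y)=F(q+y)=1$. If some dropped cell contains exactly one end, then $c_e$ is counted in the weight of that cell. Otherwise both ends lie in the same dropped cell, and so neither lies in a kept cell. In this last case consider each $k$ separately. If $e$ is $k$-marginal, use the bound $|F_k(p+y)-F_k(q+y)|\le h_e/\tau_k$. If it is not, then by \eqref{eq:values} this difference vanishes unless some stray cell of $\PP_k$ contains exactly one end. Altogether,
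\[
\sum_ec_e|F(x+y+a_e)-F(x+y+b_e)|\le\sum_{C\text{ dropped}}w(C)+\sum_{C\text{ stray}}w(C)+M(x).
\]
By \eqref{eq:goodx}--\eqref{eq:stray}, the right-hand side is at most $1/2$ if $k_*$ is large and $c_*$ is small. In particular, no dropped cell contains $x$, since its weight would be at least $1$. Thus $x$ lies in a kept cell, $F(x+y)=1$, and $x+y\in E$.
\end{proof}

The next lemma assembles a sequence of such functions into a single space with the Fatou property.

\begin{lem}\label{lem:glue}
Let $\W$ be a family of non-decreasing functions on $(0,1)$ with $t\le\omega(t)<\infty$. Suppose that for each $\eps\in(0,1)$ there are $\omega\in\W$, a Lipschitz function $g:\Rn\to[0,1]$ supported in $[-2,2]^n$, and a monotone, subadditive, $\lambda$-homogeneous functional $\Psi$ on the non-negative measurable functions such that, for $0<|h|<1$,
\begin{gather}
\Psi(u)\le\min\Big\{\|u\|_\infty^\lambda,\ C_\Psi\int u^\lambda\Big\}\quad\text{with some }C_\Psi<\infty,\label{eq:B1}\\
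\Psi(g)\gtrsim1,\qquad\Psi(|\Delta_hg|)\lesssim\omega(|h|)^\lambda,\label{eq:B2}\\
\int g^\lambda\lesssim\eps,\qquad\int|\Delta_hg|^\lambda\lesssim\eps\,\omega(|h|)^\lambda,\label{eq:B3}
\end{gather}
the hidden constants being independent of $\eps$. Then there are a q-BFS $L=L_a$, with $\|\cdot\|_L^\lambda$ subadditive, and a bounded sequence $\{f_i\}\subset L$ of Lipschitz functions supported in $[-2,2]^n$ which has no convergent subsequence, although $\omega_L(f_i,\cdot)\le\omega_i$ on $(0,1)$ for some $\omega_i\in\W$. If all the $\Psi$ are translation-invariant, so is $L$.
\end{lem}

\begin{proof}
Put $H_1:=2$ and, inductively, $H_i:=2^i\max_{l<i}H_l(1+\Lip g_l)$. Once $H_i$ is known, take $\omega_i,g_i,\Psi_i$ corresponding to an $\eps_i$ with $\eps_iH_i^\lambda(1+\sum_{l<i}C_{\Psi_l})\le1/i$. Define
\[
\rho(u)^\lambda:=\int u^\lambda+\sum_{i=1}^\infty H_i^{-\lambda}\Psi_i(u),\qquad f_i:=H_ig_i.
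\]
Then $\rho^\lambda$ is subadditive, (P1) and (P2) hold, and (P4) follows from \eqref{eq:B1}. Let $u_k\uparrow u$. If $\int u^\lambda=\infty$, then $\rho(u_k)\uparrow\infty$. Otherwise $\Psi_i(u)\le\Psi_i(u_k)+C_{\Psi_i}\int(u-u_k)^\lambda$ shows that $\Psi_i(u_k)\uparrow\Psi_i(u)$ for each $i$. This proves (P3). If $\rho(u)<\infty$ and $\chi_{E_k}\to0$ a.e., then every term of $\rho(u\chi_{E_k})^\lambda$ tends to $0$ by \eqref{eq:B1}, and so does the sum by dominated convergence. Thus $L=L_a$.

To estimate $\Psi_l(|\Delta_hf_i|)$, use the second bound in \eqref{eq:B1} and \eqref{eq:B3} for $l<i$, \eqref{eq:B2} for $l=i$, and the first bound in \eqref{eq:B1} for $l>i$. We obtain
\[
\|\Delta_hf_i\|_L^\lambda\lesssim\frac1i\,\omega_i(|h|)^\lambda+\omega_i(|h|)^\lambda+\sum_{l>i}2^{-l\lambda}|h|^\lambda\lesssim\omega_i(|h|)^\lambda.
\]
In the same way, using $\Psi_i(g_i)\le1$, we get $\|f_i\|_L\lesssim1$. Since $\|f_i\|_L^\lambda\ge\Psi_i(g_i)\gtrsim1$ while $\int f_i^\lambda\to0$, no subsequence converges in $L$. It remains to multiply all the $f_i$ by a small constant.
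\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $n\in\N$, $0<\lambda<1$, and let $\W$ be a non-empty family of non-decreasing functions on $(0,1)$ with $t\le\omega(t)<\infty$. The following statements are equivalent.

{\rm(a)} For every $L\in\Tl$, a set $K\subset L$ is precompact whenever it satisfies {\rm(ii)} and each $f\in K$ satisfies $\omega_L(f,\cdot)\le\omega$ on $(0,1)$ for some $\omega\in\W$.

{\rm(b)} $\lim_{\delta\to0+}\sup_{\omega\in\W}I_\delta(\omega)=0$, where $I_\delta$ is given by \eqref{eq:I}.

If {\rm(b)} fails, then {\rm(a)} fails for some $L=L_a\in\Tl$ and a bounded set $K$ of Lipschitz functions supported in $[-2,2]^n$.
\end{thm}

\begin{proof}
That (b) implies (a) is Theorem~\ref{thm:suff}. Suppose that (b) fails. By \eqref{eq:disc}, there is $A\ge1$ such that for every $k_0\ge k_*$ some $\omega\in\W$ satisfies $\sum_{k\ge k_0}\gamma_k(A\omega)\ge1$. Given $\eps$, take such a $k_0$ with $2^{-k_0}\le\eps$. Put $\tilde\omega:=\min\{A\omega,1\}$ on $(0,1)$ and $\tilde\omega(t):=t$ for $t\ge1$. We still have $\sum_{k\ge k_0}\gamma_k(\tilde\omega)\ge1$, because $\tilde\omega(\tau_k)=1$ implies $\gamma_k(\tilde\omega)\ge1$. Let $F$ and $\eta$ be given by Proposition~\ref{prop:block} for $\tilde\omega$.

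Fix a Lipschitz function $\psi$ with $\chi_{[-1,1]^n}\le\psi\le\chi_{[-2,2]^n}$, and put $g(x):=\psi(x)F(x_1)$ and
\begin{equation}\label{eq:Psi}
\Psi(u):=\inf\Big(s^\lambda+\frac1\eta\int v^\lambda+\sum_ec_e^\lambda\,\tilde\omega(|a_e-b_e|)^\lambda\Big).
\end{equation}
The infimum is taken over all numbers $s\ge0$, measurable functions $v\ge0$ and finite families $a_e\ne b_e$, $c_e\ge0$ such that
\begin{equation}\label{eq:cover}
u(x)\le s+v(x)+\sum_ec_e|F(x_1+a_e)-F(x_1+b_e)|\quad\text{for a.e. }x\in\Rn.
\end{equation}
This functional is monotone, subadditive, $\lambda$-homogeneous and translation-invariant, and it satisfies \eqref{eq:B1}. The inequality
\[
|\Delta_hg(x)|\le\psi(x)|F(x_1+h_1)-F(x_1)|+|\Delta_h\psi(x)|\,F(x_1+h_1)
\]
gives the second estimate in \eqref{eq:B2}. Together with Proposition~\ref{prop:block}(a), it also gives \eqref{eq:B3}.

Finally, let \eqref{eq:cover} hold for $u=g$, with $s\le1/4$ and with the last sum in \eqref{eq:Psi} at most $c_*$. By Proposition~\ref{prop:block}(b), $v\ge1/4$ a.e. on $E\times[0,1]^{n-1}$, and so $\eta^{-1}\int v^\lambda\ge4^{-\lambda}$. Hence $\Psi(g)\ge\min\{c_*,4^{-\lambda}\}$, and Lemma~\ref{lem:glue} applies.
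\end{proof}

\begin{rem}
For a single majorant $\omega$, condition (b) says that $I_{1/2}(\omega)<\infty$. It fails for $\omega(t)=\ell(t)^{1-1/\lambda}+t$, which tends to $0$ as $t\to0+$. Thus the power assumption cannot simply be omitted from \cite[Thm.~4.9(b)]{CGO16}, and Brudnyi's conjectures fail even for spaces with the Fatou property, in every dimension and for every $\lambda<1$. The necessity of (b) refers to the class $\Tl$ as a whole: as Theorem~\ref{thm:ri} shows, a particular space may require less.
\end{rem}

\begin{example}\label{ex}
Translation invariance cannot be omitted from Theorem~\ref{thm:suff}. Indeed, \emph{the conclusion of Lemma~\ref{lem:glue} holds for the family consisting of the single function $\omega(t)=t$.}

To see this, let $\eps\in(0,1)$. Starting from $p_0:=1$, choose successively $\delta_0,p_1,\delta_1,\ldots>0$ such that $\delta_j^{1-\lambda}\le2^{-j}\eps p_j$, $p_{j+1}\le\delta_j/2$ and $1/p_j\in\N$. Take $m\in\N$ with $m^{1-1/\lambda}\le\delta_0/4$, and put
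\[
F_j:=\min\{1,(2-\dist(\cdot,p_j\Z)/\delta_j)_+\},\qquad F:=\max_{0\le j\le m}F_j.
\]
The support of $F_j$ meets $[0,1]$ in a set of measure at most $4\delta_j/p_j$, and $|\Delta_hF_j|\le|h|/\delta_j$. Hence $\int_0^1F^\lambda\lesssim\eps$ and $\int_0^1|\Delta_hF|^\lambda\lesssim\eps|h|^\lambda$. Define $g$ and $\Psi$ as in the last proof, with $\tilde\omega(t)=t$ and $\eta:=\delta_m$, but allow only $b_e=0$ and require \eqref{eq:cover} only for $x_1\in J_0:=[-\delta_0/2,\delta_0/2]$. All hypotheses of Lemma~\ref{lem:glue} other than $\Psi(g)\gtrsim1$ follow as before.

Let $\sum_ec_e^\lambda|a_e|^\lambda\le1$. On $J_0$ we have $F=1$, and the terms of \eqref{eq:cover} with $|a_e|\le\delta_0/2$ vanish. Number the other terms so that $c_1\ge c_2\ge\cdots$, adding zero terms if necessary. By \eqref{eq:stechkin}, $\sum_{e>m}c_e\le2m^{1-1/\lambda}/\delta_0\le1/2$. Since $\delta_j\le p_j\le\delta_{j-1}/2$, there are intervals $J_0\supset J_1\supset\dots\supset J_m$ with $|J_j|=\delta_j$ and $F_j=1$ on $J_j+a_j$. For $x_1\in J_m$ the sum in \eqref{eq:cover} is therefore at most $1/2$, and $\Psi(g)\ge4^{-\lambda}$ follows as above.
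\end{example}

\section{Compact embeddings of abstract Besov spaces}\label{sec:6}

Let $Y$ be a q-BFL over $(0,1)$ with $\|1\|_Y=\infty$. Following \cite[Def.~5.1]{CGO16}, we denote by $B(L,Y)$ the space of all $f\in L$ with
\[
\|f\|_{B(L,Y)}:=\|f\|_L+\|\omega_L(f,\cdot)\|_Y<\infty.
\]
In what follows $\Omega\subset\Rn$ is a bounded set of positive measure, and $B(L,Y)\hookrightarrow\hookrightarrow L(\Omega)$ means that the map $f\mapsto f\chi_\Omega$ is compact from $B(L,Y)$ into $L$.

\begin{thm}\label{thm:besov1}
If $L$ is an r.i. q-BFS or a power q-BFS, then $B(L,Y)\hookrightarrow\hookrightarrow L(\Omega)$ for all $Y$ and $\Omega$.
\end{thm}

\begin{proof}
Take a Lipschitz function $\varphi\in C_0(\Rn)$ with $\chi_\Omega\le\varphi\le1$. As in \cite{CGO16}, it is enough to prove that $K:=\{\varphi f:\|f\|_{B(L,Y)}\le1\}$ is precompact in $L$. This set satisfies (ii). From $|\Delta_h(\varphi f)|\lesssim|\Delta_hf|+|h||f|$ we get
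\begin{equation}\label{eq:cutoff}
\omega_L(\varphi f,t)\lesssim\omega_L(f,t)+t\quad\text{if }\|f\|_{B(L,Y)}\le1.
\end{equation}
Moreover, $\omega_L(f,t)\|\chi_{(t,1)}\|_Y\le1$, and $\|\chi_{(t,1)}\|_Y\to\infty$ as $t\to0+$ by (P3). Thus (iii) holds, and Theorem~\ref{thm:ri} applies.
\end{proof}

\begin{thm}\label{thm:besov2}
Let $0<\lambda<1$, and assume that the function $t\mapsto t$ belongs to $Y$. Then $B(L,Y)\hookrightarrow\hookrightarrow L(\Omega)$ for all $L\in\Tl$ and all $\Omega$ if and only if
\begin{equation}\label{eq:Y}
\lim_{\delta\to0+}\sup\{I_\delta(\omega):\ \omega\ge0\text{ is non-decreasing},\ \|\omega\|_Y\le1\}=0.
\end{equation}
The assumption on $t\mapsto t$ is not needed for the ``if'' part.
\end{thm}

\begin{proof}
If \eqref{eq:Y} holds, then by \eqref{eq:cutoff} the set $K$ from the preceding proof satisfies (iii$_\lambda$), and Theorem~\ref{thm:suff} applies. If \eqref{eq:Y} fails, apply Theorem~\ref{thm:main} to the family of all functions $\omega(t)+t$, with $\omega$ as in \eqref{eq:Y}. This family is bounded in $Y$. We obtain $L\in\Tl$ and a bounded subset of $B(L,Y)$ which is supported in $\Omega=[-2,2]^n$ and is not precompact in $L$.
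\end{proof}

\begin{rem}
The assumption that $t\mapsto t$ lies in $Y$ ensures that $B(L,Y)$ contains the Lipschitz functions with compact support. For the space $L$ of Example~\ref{ex} and $\Omega=[-2,2]^n$, the embedding is not compact for any such $Y$.
\end{rem}

\section{Applications}\label{sec:7}

Let $0<s<1$, $0<q\le\infty$ and $\|g\|_Y=\|t^{-s-1/q}g(t)\|_{L_q(0,1)}$. Every $\omega$ in \eqref{eq:Y} then satisfies $\omega(t)\lesssim t^s$ for $t<1/2$, and so \eqref{eq:Y} holds for all $\lambda$. Thus Besov spaces of smoothness $s$ embed compactly into $L(\Omega)$ for every translation-invariant q-BFS $L$. The critical case occurs on the logarithmic scale.

\begin{thm}\label{thm:log}
Let $0<\lambda<1$, $\beta>0$, $\alpha\in\R$, $0<q\le\infty$, and let
\[
\|g\|_Y:=\big\|t^{-1/q}\ell(t)^{\beta-1/q}\ell\ell(t)^\alpha g(t)\big\|_{L_q(0,1)}.
\]
Then $B(L,Y)\hookrightarrow\hookrightarrow L(\Omega)$ for all $L\in\Tl$ and all $\Omega$ if and only if
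\[
\beta>\frac1\lambda-1,\qquad\text{or}\qquad\beta=\frac1\lambda-1\ \text{ and }\ \alpha>\max\Big\{1-\frac1\lambda,\ \frac1\lambda-\frac1q\Big\}.
\]
\end{thm}

\begin{proof}
We have $\|1\|_Y=\infty$, and $t\mapsto t$ lies in $Y$, so it suffices to decide when \eqref{eq:Y} holds. Put $\kappa:=1/\lambda-1$, $r:=\lambda/(2-\lambda)$ and $\mu_k:=2^{k(\kappa-\beta)}k^{-\kappa-\alpha}$. If $\omega$ is non-decreasing and $x_k:=2^{k\beta}k^\alpha\omega(\tau_k)$, then
\[
\gamma_k(\omega)=(\mu_kx_k)^r\qquad\text{and}\qquad\|x\|_{\ell_q}\lesssim\|\omega\|_Y.
\]
Conversely, given a finitely supported sequence $x\ge0$, the function $\omega:=\max_k2^{-k\beta}k^{-\alpha}x_k\chi_{[\tau_k,1)}$ is non-decreasing and satisfies $\gamma_k(\omega)\ge(\mu_kx_k)^r$. It also satisfies $\|\omega\|_Y\lesssim\|x\|_{\ell_q}$, since $\beta>0$ implies $\|\chi_{[\tau_k,1)}\|_Y\lesssim2^{k\beta}k^\alpha$.

By \eqref{eq:disc}, condition \eqref{eq:Y} therefore means that the quasi-norm of multiplication by $\{\mu_k\}_{k\ge j}$ from $\ell_q$ into $\ell_r$ tends to $0$ as $j\to\infty$. For $q\le r$ this is equivalent to $\mu_k\to0$. For $q>r$ it is equivalent to $\{\mu_k\}\in\ell_u$, where $1/u=1/r-1/q$. In both cases it holds exactly when $\beta>\kappa$, or $\beta=\kappa$ and $\kappa+\alpha>\max\{0,1/r-1/q\}$. As $1/r=\kappa+1/\lambda$, the result follows.
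\end{proof}

\end{document}
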